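\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand\g{\mathfrak g}
\newcommand\n{\mathfrak n}
\newcommand\C{\mathbb C}
\newcommand\V{\mathcal V}
\newcommand\R{\mathcal R}
\newcommand\D{\mathcal D}
\newcommand\dd{\mathbf d}
\newcommand\ad{\operatorname{ad}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\str{\operatorname{str}}
\newcommand\cyc{\sum_{\rm cyc}}
\allowdisplaybreaks

\begin{document}
\title[Yangians and minimal $W$-superalgebras]{Yangians and minimal $W$-superalgebras:\\ one identity behind the coincidence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
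We prove that, for every basic Lie superalgebra $\g\ne sl(2)$, the quadratic polynomial $p(k)$ of the minimal $W$-algebra of $\g$ controls the Yangian module $\g\oplus\C$. It determines the action, the exact denominator of the whole $R$-matrix, and the irreducibility of arbitrary tensor products of shifts of this module. The $R$-matrix is given by one closed formula, valid in all types.
\end{abstract}
\maketitle

\section{Introduction}
Let $\g$ be a basic simple Lie superalgebra over $\C$, other than $sl(2)$; simple Lie algebras are included. Fix a minimal root $-\theta$ and normalize the invariant form by $(\theta|\theta)=2$. Let $h^\vee$ be the dual Coxeter number and put $\tau=h^\vee/2$. In this paper we show that a single identity in $\g\otimes\g$ governs both the module $\V=\g\oplus\C$ over the Yangian $Y(\g)$ and the fields of conformal weight $3/2$ of the minimal $W$-algebra $W^k(\g,\theta)$.

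We first recall what is known. The $\lambda$-brackets of $W^k(\g,\theta)$ were computed by Kac and Wakimoto \cite{KW}. In \cite{AKMPP} a monic quadratic polynomial $p(k)$ was extracted from them, and its noncritical roots were shown to be the collapsing levels. When $\g$ is a Lie algebra, Drinfeld \cite{Dr} made $\V$ into a $Y(\g)$-module by a formula involving a constant $\delta$, and Chari and Pressley \cite{CP} computed its $R$-matrix. Kac, M\"oseneder Frajria and Papi \cite{KMP} then evaluated $\delta$ and $p(k)$ separately and found that
\begin{equation}\label{coinc}
p(k)=k^2+(\tau+1)k-2\delta .
\end{equation}
Using \cite{CP}, they deduced for $\g\ne sl(n)$ that $p$ appears in the denominators of the adjoint and trivial blocks of the $R$-matrix.

Our main result, Theorem \ref{main}, holds for all pairs $(\g,\theta)$, including $D(2,1;a)$, $F(4)$, $G(3)$ and those with zero Killing form. We prove that Drinfeld's module exists for exactly one $\delta$, and that \eqref{coinc} holds. Its $R$-matrix is proportional to
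\begin{equation}\label{R}
\R(u)=u(u+\tau)\Big(u(u+\tau)-2\delta-\tau-1+(u+\tau)\Omega+\tfrac12\Omega^2+N\Big)-2\delta(u+\tau)P+2uQ .
\end{equation}
Here $\Omega$ is the split Casimir operator, $P$ is the flip, and $N,Q$ are the elementary operators \eqref{NQ}. The denominator of the normalized $R$-matrix, on the whole of $\V\otimes\V$, is exactly
\[
\D(u)=(u+1)(u+\tau)\,p(u),
\]
except that one factor $u$ cancels when $h^\vee p(0)=0$. (Our $u$ is the $-u$ of \cite{KMP}.) Finally, $\V(u_1)\otimes\dots\otimes\V(u_n)$ is irreducible if and only if $p(0)\neq0$ and $\D(u_i-u_j)\ne0$ for all $i\ne j$.

Formulas for $R$-matrices on $\g\oplus\C$ that are uniform along one series of Lie algebras were obtained, in the trigonometric setting, in \cite{PW} for the orthogonal and symplectic series and in \cite{WZ} for the exceptional series. For Lie algebras, cyclicity and irreducibility criteria come from highest weight theory \cite{FM,GW}; for $gl(m|n)$ see \cite{Z,FLZ}. Dahiya and Mukhin \cite{DM} recently found, with computer assistance, the trigonometric $R$-matrices of the smallest modules of the three exceptional superalgebras. They point out that the link between poles and irreducibility still awaits a proof in the super case. We prove this link for the Yangian module $\V$.

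Our approach rests on the identity
\begin{equation}\label{intro}
(\omega-1)\,p(\omega)=2\delta K\quad\text{on }S^2\g,\qquad \omega=\tfrac12\Omega,
\end{equation}
where $K$ has rank one. That $\Omega$ satisfies a cubic identity of this shape is due to Vogel \cite{V}; see also \cite{IK,IP}. We derive it from the minimal grading, without classification or complete reducibility, and this derivation identifies the quadratic factor with $p$. Drinfeld's relation and formula \eqref{R} then follow from \eqref{intro} by direct calculation.

Along the way we obtain the following.
\begin{enumerate}
\item {\it An operator formula for $p(k)$:} see Lemma \ref{factor} and Proposition \ref{ppi}. It also covers $sl(n+2|n)$, which is excluded in \cite{AKMPP}.
\item {\it A cyclicity criterion:} if $p(0)\ne0$, the tensor product above is generated by its top vector if and only if $\D(u_i-u_j)\ne0$ for $i<j$ (Theorem \ref{cyc}).
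\item {\it Quantization of singular vectors:} at each root $k$ of $(k-1)p(k)$, the singular vectors of conformal weight $2$ of the affine vertex algebra $V^k(\g)$, extended by $\g\oplus\C$, form a $Y(\g)$-module (Proposition \ref{sing}).
\end{enumerate}
We do not treat cyclicity when $p(0)=0$, in which case $\V$ itself is reducible. We neither prove nor use a PBW theorem for $Y(\g)$.

\section{Yangians}
\subsection{Setup and basic relations}
Formulas are written as if all vectors were even. The general case is obtained by the Koszul sign rule or, equivalently, by extending scalars to an infinite Grassmann algebra and using even vectors only. Thus ``symmetric'' means supersymmetric, and so on. Submodules are $\mathbb Z_2$-graded and homomorphisms are even.

Let $\eta=\sum X_i\otimes X^i$ be the tensor inverse to the form $(\cdot|\cdot)$, and write $\Omega$ for $\eta$ regarded as an operator. The Casimir element acts on $\g$ as $2h^\vee=4\tau$. We identify $S(\g)$ with the polynomials on $\g$, and let $\Sym:S(\g)\to U(\g)$ be the averaged symmetrization.

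\begin{defi}[\cite{Dr}]
The Yangian $Y(\g)$ is generated by $U(\g)$ and elements $J(X)$, linear in $X\in\g$, subject to $[X,J(Y)]=J([X,Y])$ and
\begin{equation}\label{Dr}
\cyc[J(X),J([Y,Z])]=\tfrac14\Sym G,\qquad G(a)=([X,a]\,|\,[[Y,a],[Z,a]]),
\end{equation}
where the sum is over the cyclic permutations of $X,Y,Z$.
\end{defi}

Drinfeld's coproduct survives in the super case, for the following reason.

\begin{lemma}
The assignment $J(X)\mapsto J(X)+uX$, $u\in\C$, defines an automorphism of $Y(\g)$ fixing $\g$. There is a coproduct for which $\g$ is primitive and
\[
\Delta J(X)=J(X)\otimes1+1\otimes J(X)+\tfrac12\rho_X,\qquad \rho_X=[X\otimes1,\Omega].
\]
\end{lemma}
\begin{proof}
Only \eqref{Dr} needs checking. The terms containing $u$, and the terms linear in $J$, cancel by the Jacobi identity. Under $\Sym\otimes\Sym$, the element $[\rho_X,\rho_{X'}]$ corresponds to the polynomial $(a|[[X,b],[X',b]])+(b|[[X,a],[X',a]])$. Its cyclic sum, with $X'=[Y,Z]$, has to equal $G(a+b)-G(a)-G(b)$. By symmetry it suffices to compare the parts linear in $b$. With $A=\ad a$, they agree because $\cyc\big([AX,A[Y,Z]]+[X,[AY,AZ]]\big)$ is a sum of three Jacobi identities.
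\end{proof}

We write $V(u)$ for the pullback of a module $V$ by the above automorphism. An operator $z$ acting on the $i$-th factor of a tensor product is denoted by $z^{(i)}$.

\subsection{The split Casimir operator}
Write $\g\otimes\g=S\oplus\Lambda$ for the decomposition into symmetric and skew tensors, and $a\wedge b=a\otimes b-b\otimes a$. Put $\omega=\frac12\Omega$. Let $\epsilon(a\otimes b)=(a|b)$, $K=\eta\epsilon$ and $\partial(a\otimes b)=[a,b]$. The adjoint of $\partial$ is $\dd a=\sum[X_i,a]\otimes X^i$. Invariance of the form and the Jacobi identity give
\begin{gather}
(\Omega(X\otimes U)|Y\otimes W)=([X,Y]|[U,W]),\label{Om}\\
\omega|_\Lambda=\tfrac14\dd\partial,\qquad \partial\dd=-4\tau,\qquad \omega\eta=-2\tau\eta,\label{Om2}\\
\sum[X_i,X_j]\otimes X^iX^j=-2\tau\Omega,\qquad \sum X_jX_i\otimes X^iX^j=\Omega^2+2\tau\Omega.\label{Om3}
\end{gather}
In particular $\omega(\omega+\tau)=0$ on $\Lambda$. For $z\in\g$ set
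\[
\iota_z(a\otimes b)=(z|a)b,\qquad m_z(a)=z\otimes a+a\otimes z,\qquad y_z=\tfrac12(z^{(1)}-z^{(2)}).
\]
The operator $y_z$ is skew-adjoint and exchanges $S$ and $\Lambda$. For $s\in S$ and $\lambda\in\Lambda$ we have
\begin{equation}\label{y}
\begin{gathered}
\partial y_zs=-2\iota_z\omega s,\qquad y_z\dd a=\omega\, m_z(a),\\
y_z\eta=-\dd z,\qquad \epsilon y_z\lambda=(z|\partial\lambda),\qquad \iota_z\dd a=[a,z].
\end{gathered}
\end{equation}
Indeed, for $s=a\otimes a$ both sides of the first formula equal $[[z,a],a]$. The third and fifth are immediate, and the second and fourth are the adjoints of the first and third.

Finally, let $\varphi(X,Y,Z)=([X,Y]|Z)$. For $a\in\g$, let $A_r$ insert $A=\ad a$ in the $r$-th argument. Since $(A_1+A_2+A_3)\varphi=0$,
\begin{equation}\label{newton}
\sum_rA_r^3\varphi=3A_1A_2A_3\varphi,\qquad \sum_rA_r^4\varphi=2\sum_{r<s}A_r^2A_s^2\varphi.
\end{equation}

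\section{Minimal $\frac12\mathbb Z$-grading of a basic Lie superalgebra}
Choose $e\in\g_\theta$ and $f\in\g_{-\theta}$ with $(e|f)=\frac12$, and let $x=[e,f]$, so that $(x|x)=\frac12$. The \emph{degree} of a vector is its $x$-eigenvalue. Minimality of $-\theta$ gives \cite{KW}
\[
\g=\C f\oplus\g_{-1/2}\oplus\g_0\oplus\g_{1/2}\oplus\C e,\qquad \g_0=\g^\natural\oplus\C x,
\]
where $\g^\natural$ is the centralizer of $e,x,f$. Let $\n=\g_{1/2}\oplus\C e$. Since $\g$ is simple, $\g=U(\n)f$. It follows that $\g_{-1/2}\ne0$, and that $\g^\natural$ acts faithfully on $\g_{-1/2}$.

For $v,w\in\g_{-1/2}$ put $\bar v=[e,v]$ and $\langle v,w\rangle=(\bar v|w)$. This form is skew and nondegenerate. Let $\mu(v,w)$ be the $\g^\natural$-component of $[\bar v,w]$. Then
\begin{equation}\label{br}
\begin{gathered}
[v,w]=2\langle v,w\rangle f,\qquad [\bar v,\bar w]=-\langle v,w\rangle e,\qquad [f,\bar v]=\tfrac12v,\\
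[\bar v,w]=\mu(v,w)+\langle v,w\rangle x,\qquad (a|\mu(v,w))=\langle[a,v],w\rangle\quad(a\in\g^\natural).
\end{gathered}
\end{equation}
In particular $\mu$ is symmetric.

\begin{lemma}\label{scalar}
A $\g^\natural$-endomorphism $E$ of $\g_{-1/2}$ which is self-adjoint for $\langle\cdot,\cdot\rangle$ is a scalar.
\end{lemma}
\begin{proof}
The Jacobi identity for $\bar v_1,v_2,v_3$ reads
\[
[\mu(v_1,v_2),v_3]-[\mu(v_1,v_3),v_2]=\tfrac12\langle v_1,v_2\rangle v_3-\tfrac12\langle v_1,v_3\rangle v_2-\langle v_2,v_3\rangle v_1 .
\]
Hence the form
\[
F(v_1,v_2,v_3,v_4)=(\mu(v_1,v_2)|\mu(v_3,v_4))+\tfrac12\langle v_1,v_3\rangle\langle v_2,v_4\rangle+\tfrac12\langle v_1,v_4\rangle\langle v_2,v_3\rangle
\]
is symmetric in $v_1,v_2,v_3$. Set $t_{ij,kl}=\langle Ev_i,v_j\rangle\langle v_k,v_l\rangle-\langle v_i,v_j\rangle\langle Ev_k,v_l\rangle$. It is skew in $i,j$, skew in $k,l$, and skew under the exchange of the two pairs. Since $\mu(Ev,w)=\mu(v,Ew)$,
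\[
F(Ev_1,v_2,v_3,v_4)-F(v_1,Ev_2,v_3,v_4)=\tfrac12(t_{13,24}+t_{14,23}).
\]
Summing over the cyclic permutations of $1,2,3$ gives $t_{12,34}=t_{13,24}+t_{14,23}$. The left side is skew in $3,4$ and the right side is symmetric. So $t_{12,34}=0$, and $\langle E\cdot,\cdot\rangle$ is proportional to $\langle\cdot,\cdot\rangle$.
\end{proof}

\begin{lemma}\label{prim}
The vectors of $\Lambda$ killed by $\n$ form the space $(e\wedge\g_{1/2})\oplus\C\,\dd e$.
\end{lemma}
\begin{proof}
These vectors are killed by $\n$. Conversely, let $\xi\in\Lambda$ be killed by $\n$ and have degree $j$. If $j\ge3/2$, then $\xi\in e\wedge\g_{1/2}$. In general the operator $\Xi:z\mapsto\iota_z\xi$ is skew-adjoint and commutes with $\n$. So it is determined by $\Xi f\in\g_{j-1}$, and
\[
\Xi x=[e,\Xi f],\qquad \Xi v=-2[\bar v,\Xi f]\quad(v\in\g_{-1/2}).
\]
If $j=1$, we subtract a multiple of $\dd e$ to get $\Xi f=a\in\g^\natural$. Then $(\Xi v|w)=2\langle[a,v],w\rangle$ is both symmetric and skew in $v,w$, so $a=0$. If $j=1/2$ and $\Xi f=w$, then $(\Xi v|x)=-\langle v,w\rangle=(v|\Xi x)$ for all $v$, so $w=0$. If $j\le0$, then $\Xi$ is a scalar, hence zero.
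\end{proof}

\begin{lemma}\label{end}
The self-adjoint $\g$-endomorphisms of $\Lambda$ have the basis $1,\dd\partial$.
\end{lemma}
\begin{proof}
The operator $\dd\partial$ kills $e\wedge\g_{1/2}$ and sends $e\wedge x$ to $-2\dd e$, so the two are independent. Let $T$ be a self-adjoint endomorphism, and define $E$ by $T(e\wedge\bar v)=e\wedge\overline{Ev}$. Applying the Weyl reflection of the triple $e,x,f$, we get $T(f\wedge v)=f\wedge Ev$. As $(e\wedge\bar v|f\wedge w)=\langle v,w\rangle$, the operator $E$ is self-adjoint. By Lemma \ref{scalar} we may subtract a scalar and assume that $T$ kills $e\wedge\g_{1/2}$.

Now $\n$ kills $T(e\wedge x)$, which therefore lies in $\C\,\dd e$. Subtracting a multiple of $\dd\partial$, we may assume that $T(e\wedge x)=0$. By the reflection, $T$ kills $f\wedge\g_{-1/2}$ and $f\wedge x$, so its image is orthogonal to these vectors. Since $(\dd e|f\wedge x)=1$, Lemma \ref{prim} shows that the image contains no nonzero homogeneous vector killed by $\n$. Hence $T=0$.
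\end{proof}

For a self-adjoint $\g$-endomorphism $T$ of $\g\otimes\g$ commuting with the flip $P$, define
\[
T^\wedge(X,Y,U,W)=(T(X\otimes U)|Y\otimes W)-(T(Y\otimes U)|X\otimes W).
\]
This is an invariant symmetric form in $X\wedge Y$ and $U\wedge W$. By Lemma \ref{end} it is a unique linear combination of
\[
\alpha=(X|U)(Y|W)-(X|W)(Y|U),\qquad \beta=([X,Y]|[U,W]).
\]

\begin{proposition}\label{cubic}
There is a unique $\delta\in\C$ such that, with
\[
\pi(k)=k^2+(\tau+1)k-2\delta,\qquad q(k)=(k-1)\pi(k),
\]
we have $q(\omega)=2\delta K$ on $S$. Moreover $\Theta=\omega^2(\omega+\tau)$ satisfies $\Theta^\wedge\in3\delta\alpha+\C\beta$.
\end{proposition}
\begin{proof}
Let $\Pi=\frac12(1+P)$. By \eqref{Om} and the Jacobi identity, $(\omega\Pi)^\wedge=\frac34\beta$ and $(\Pi-K)^\wedge=-\frac32\alpha$. So there are unique $c,\delta$ for which
\[
T=\Theta+c\,\omega\Pi+2\delta(\Pi-K)
\]
satisfies $T^\wedge=0$. As $T$ vanishes on $\Lambda$, the form $(T(X\otimes U)|Y\otimes W)$ is then totally symmetric. To prove $T=0$, it suffices to show that $(T(a\otimes a)|a\otimes a)=0$ for all $a$. This is clear for $\omega\Pi$ and for $\Pi-K$.

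For $\Theta$, let $A=\ad a$. Then $\Omega(a\otimes a)=-\sum A^2X_i\otimes X^i$, so $(\Omega^2(a\otimes a)|a\otimes a)=\str A^4$. By \eqref{Om}, \eqref{newton} and the total skewness of $\varphi$,
\[
(\Omega^3(a\otimes a)|a\otimes a)=(A_1^2A_2^2\varphi|\varphi)=\tfrac12(A_1^4\varphi|\varphi)=-2\tau\str A^4 .
\]
Since $8\Theta=\Omega^3+2\tau\Omega^2$, we get $T=0$. Finally $\omega(e\otimes e)=e\otimes e$ by \eqref{Om}, so $T(e\otimes e)=0$ gives $c=-2\delta-\tau-1$. Thus $q(k)=k^3+\tau k^2+ck+2\delta$, as required.
\end{proof}

From now on $\delta,\pi,q$ have this meaning. Let $C=\sum x_ix^i$ be the Casimir element of $\g^\natural$ for the restricted form.

\begin{lemma}\label{factor}
As operators on $\g^\natural$, we have $\big(k+\tau-\frac14C\big)\big(k+1+\frac14C\big)=\pi(k)$.
\end{lemma}
\begin{proof}
For $a\in\g^\natural$ let $s_a=(\omega-1)(e\otimes a+a\otimes e)$. By \eqref{Om}, $(s_a|f\otimes b)=-\frac12(a|b)$ for $b\in\g^\natural$. So $a\mapsto s_a$ is an injective $\g^\natural$-map. The part of $S$ of degree $\ge3/2$ lies in $U(\g)(e\otimes e)$, where $\omega=1$. Hence $\n$ kills $s_a$.

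Modulo $U(\g)\n$, the Casimir element of $\g$ equals $C+2x^2+\rho$, where $\rho\in\g_0$ represents the supertrace of $\g_0$ on $\n$. This supertrace vanishes on $\g^\natural$, so $\rho\in\C x$. Evaluating on $e$, we see that the Casimir element acts as $C+4\tau$ on vectors of degree $1$ killed by $\n$. On $\g\otimes\g$ it equals $8\tau+4\omega$. Therefore $\omega s_a=s_{Ma}$, where $M=\frac14C-\tau$.

Proposition \ref{cubic} gives $\pi(\omega)s_a=0$, so $\pi(M)=0$ on $\g^\natural$. Hence $\pi(k)=\pi(k)-\pi(M)=(k-M)(k+M+\tau+1)$.
\end{proof}

\section{Calculation of $\delta$ and of the $R$-matrix}
\subsection{The minimal quantization of the adjoint representation}
Let $\V=\g\oplus\C v_0$, where $v_0$ is even and $\g v_0=0$.

\begin{theorem}\label{module}
The formulas
\begin{equation}\label{action}
J(X)Y=(X|Y)v_0,\qquad J(X)v_0=\delta'X\qquad(X,Y\in\g)
\end{equation}
make $\V$ a $Y(\g)$-module if and only if $\delta'=\delta$.
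\end{theorem}
\begin{proof}
Only \eqref{Dr} is in question. Both of its sides kill $v_0$ and preserve $\g$, and
\[
([J(X),J(Y)]U|W)=-\delta'\alpha(X,Y,U,W).
\]
Let $g_{X,Y}(a)=((\ad a)^3X|Y)$. By \eqref{newton}, $G=-\frac13\cyc g_{X,[Y,Z]}$; this is De Concini's lemma in \cite[\S2]{KMP}. We have
\[
(\Sym(g_{X,Y})U|W)=(\Sigma(X\otimes U)|Y\otimes W),\qquad \Sigma=\sum\Sym(X_iX_jX_l)\otimes X^iX^jX^l.
\]
The identity $\Sym(abc)=\frac12(abc+cba)+\frac16([a,[c,b]]+[[b,a],c])$ and \eqref{Om3} give
\[
\Sigma=\tfrac12\Omega^3+\tfrac12\sum X_lX_jX_i\otimes X^iX^jX^l-\tfrac43\tau^2\Omega .
\]
Also $(\Omega^2)^\wedge=-2\tau\beta$ by \eqref{Om3}. So, modulo $\C\beta$,
\[
(\Sym(g_{X,Y})U|W)\equiv\tfrac12(\Omega^3)^\wedge\equiv4\Theta^\wedge\equiv12\delta\alpha .
\]
Since $\cyc\beta(X,[Y,Z],U,W)=0$, relation \eqref{Dr} is equivalent to $(\delta-\delta')\cyc X\wedge[Y,Z]=0$. For $(X,Y,Z)=(x,e,\bar v)$ the cyclic sum is $-\frac32e\wedge\bar v$, which is nonzero if $v\neq0$.
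\end{proof}

\subsection{The $R$-matrix}
Extend the form to $\V$ by $(v_0|\g)=0$ and $(v_0|v_0)=-\delta$, and denote it by $\hat\epsilon:\V\otimes\V\to\C$. All $z$ and $J(z)$ are skew-adjoint for it. Put $v_{00}=v_0\otimes v_0$, $\hat\eta=\delta\eta-v_{00}$, and
\begin{equation}\label{NQ}
N=\sum\big(X_i\otimes J(X^i)-J(X_i)\otimes X^i\big),\qquad Q=\hat\eta\,\hat\epsilon .
\end{equation}
Define $\R(u)$ by \eqref{R}. Until Section \ref{W}, $\D(u)$ stands for $(u+1)(u+\tau)\pi(u)$.

\begin{proposition}\label{inter}
The map $P\R(u_1-u_2):\V(u_1)\otimes\V(u_2)\to\V(u_2)\otimes\V(u_1)$ is a homomorphism. On vectors of degree $\ge3/2$,
\begin{equation}\label{top}
\R(u)=(u+\tau)\pi(u)\,(u+P).
\end{equation}
\end{proposition}
\begin{proof}
The map commutes with $\g$. Fix $z\in\g$ and drop it from $\iota_z,m_z,y_z$. Let $u=u_1-u_2$. Up to a multiple of the diagonal action of $z$, the element $J(z)$ acts on the source as
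\[
J_u=J(z)^{(1)}+J(z)^{(2)}+uy+[y,\omega],
\]
and on the target as $J_{-u}$. Write $a_\pm=a\otimes v_0\pm v_0\otimes a$. By \eqref{Om2} and \eqref{y}, for $s\in S$ and $\lambda\in\Lambda$,
\begin{equation}\label{table}
\begin{aligned}
J_us&=(\iota s)_++y(u+\omega)s+\tfrac12\dd\iota\omega s,& J_uv_{00}&=\delta z_+,\\
J_u\lambda&=-(\iota\lambda)_-+(u-\omega)y\lambda+\tfrac14\omega\, m(\partial\lambda),& J_ua_-&=-\delta\,z\wedge a+\tfrac u2[z,a]_+,\\
J_ua_+&=2(z|a)v_{00}+\delta m(a)+\tfrac u2[z,a]_-,& J_u\dd a&=[z,a]_-+(u-\tau-\omega)\omega\, m(a).
\end{aligned}
\end{equation}
Extend $\partial$ by zero to $\V\otimes\V$. It follows that $J_u\hat\eta=\delta(\tau-u)\dd z$ and $\hat\epsilon J_u\xi=(u+\tau)(z|\partial\xi)$. Hence
\begin{equation}\label{QJ}
(QJ_u-J_{-u}Q)\xi=(u+\tau)\,Z\xi,\qquad\text{where }Z\xi=(z|\partial\xi)\hat\eta-\delta\hat\epsilon(\xi)\dd z .
\end{equation}

Write $P\R(u)=(u+\tau)B+2uQ$. We must prove that $J_{-u}B-BJ_u=2uZ$. Let $q_u=q(u)$, and define operators on $S$ by
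\[
\psi=\omega(\omega+u+\tau),\qquad \phi=q_u-4\delta+2u\psi,\qquad \chi=u^2\psi-2\delta u-\tfrac12q_u\omega .
\]
We have $N\lambda=-(\partial\lambda)_+$ and $Na_+=2\delta\dd a$, while $N$ kills $S$, $a_-$ and $v_{00}$. Therefore
\begin{gather*}
Bs=\phi s,\qquad Bv_{00}=(q_u-4\delta)v_{00},\qquad Ba_-=-q_ua_-,\\
Ba_+=(q_u-4\delta)a_+-2\delta u\,\dd a,\qquad B\lambda=-q_u\lambda-\tfrac{u^2}2\dd\partial\lambda-u(\partial\lambda)_+ .
\end{gather*}
Expanding gives $(\omega-u)\phi=2u\,q(\omega)-(\omega+u)q_u$. So Proposition \ref{cubic} yields
\begin{equation}\label{key}
(\omega-u)\phi=4\delta uK-(\omega+u)q_u,\qquad \omega\phi=4\delta uK+2\chi .
\end{equation}

We now check the five summands of $\V\otimes\V$. The $\Lambda$-component of $J_us$ is sent by $\partial$ to $-2\iota\psi s$. Using this and \eqref{key}, we find
\begin{align*}
BJ_us&=(\iota\phi s)_+-q_u\,y(\omega+u)s+\dd\iota\chi s,\\
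J_{-u}Bs&=(\iota\phi s)_+-q_u\,y(\omega+u)s+\dd\iota\chi s-2\delta u\,\epsilon(s)\dd z .
\end{align*}
With $b=\partial\lambda$ we have $Ky\lambda=(z|b)\eta$ and $Km(b)=2(z|b)\eta$, so
\begin{align*}
BJ_u\lambda&=q_u(\iota\lambda)_-+q_u\,(\omega+u)y\lambda+\tfrac12\chi m(b)-2\delta u(z|b)\eta,\\
J_{-u}B\lambda&=q_u(\iota\lambda)_-+q_u\,(\omega+u)y\lambda+\tfrac12\chi m(b)-2u(z|b)v_{00}.
\end{align*}
The remaining cases are
\begin{align*}
BJ_ua_+=J_{-u}Ba_+&=2(q_u-4\delta)(z|a)v_{00}+\delta\phi\, m(a)-\tfrac u2q_u[z,a]_-,\\
BJ_ua_-=J_{-u}Ba_-&=\delta q_u\,z\wedge a+\tfrac u2q_u[z,a]_+,\\
(J_{-u}B-BJ_u)v_{00}&=2\delta^2u\,\dd z .
\end{align*}
In each case the difference is $2uZ$.

In degree $\ge3/2$ we have $Q=0$, with $\omega=1$ on $S$ and $\partial=0$ on $\Lambda$. By \eqref{key}, $B$ equals $(u+1)\pi(u)$ on the former and $-(u-1)\pi(u)$ on the latter. This gives \eqref{top}.
\end{proof}

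The next lemma uses a standard leading coefficient argument, cf.\ \cite{W}.

\begin{lemma}\label{schur}
Let $\gamma_1,\dots,\gamma_n\in\C$ be distinct. If $F(s)$ is rational in $s$ and is an endomorphism of $\V(s\gamma_1)\otimes\dots\otimes\V(s\gamma_n)$ for generic $s$, then $F(s)$ is a scalar.
\end{lemma}
\begin{proof}
The vector $e^{\otimes n}$ spans the top degree, so after subtracting a scalar we may assume that $F$ kills it. Suppose that $F=s^r(F_0+s^{-1}F_1+\cdots)$ with $F_0\ne0$. The element $J(z)$ acts as $s\sum\gamma_iz^{(i)}+\sum J(z)^{(i)}$ plus an element of $U(\g)^{\otimes n}$. So $F_0$ commutes with $\sum z^{(i)}$ and $\sum\gamma_iz^{(i)}$. These generate $\g^{\oplus n}$, because $\g$ is perfect. Hence $F_0$ is a scalar on each summand $U_1\otimes\dots\otimes U_n$, where $U_i\in\{\g,\C v_0\}$.

At the next order, $[F_1,\sum\gamma_ix^{(i)}]+[F_0,\sum J(x)^{(i)}]=0$. Use a homogeneous basis of $\V$ containing $x$ and $v_0$, and take matrix coefficients between monomials in $x,v_0$. The first term contributes nothing, and $J(x)x=\frac12v_0$. So all the scalars are equal. Since $F_0e^{\otimes n}=0$, we get $F_0=0$, a contradiction.
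\end{proof}

\begin{theorem}\label{Rthm}
The function $R(u)=\R(u)/\D(u)$ is the unique rational function fixing $e\otimes e$ for which $PR(u_1-u_2)$ is a homomorphism $\V(u_1)\otimes\V(u_2)\to\V(u_2)\otimes\V(u_1)$. It satisfies $R(u)PR(-u)P=1$ and
\[
R_{12}(u_1-u_2)R_{13}(u_1-u_3)R_{23}(u_2-u_3)=R_{23}(u_2-u_3)R_{13}(u_1-u_3)R_{12}(u_1-u_2).
\]
The least common denominator of its entries is $\D(u)$ if $\tau\delta\ne0$, and $\D(u)/u$ if $\tau\delta=0$.
\end{theorem}
\begin{proof}
By \eqref{top}, $R(u)$ fixes $e\otimes e$. It is generically invertible, since $R(\infty)=1$. Uniqueness and the two equations each compare two homomorphisms with the same source and target which fix the top vector, so they follow from Lemma \ref{schur}.

The coefficient of $v_{00}$ in $\R(u)(x\otimes x)$ is $-u$. So the greatest common divisor of the entries of $\R(u)$ is $1$ or $u$. It is $u$ exactly when $\R(0)=-2\delta\tau P$ vanishes. As $\D(u)$ is an entry of $\R(u)$, the last claim follows.
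\end{proof}

\section{Tensor products}
In this section $\delta\ne0$, so $\V$ is irreducible and its form is nondegenerate. Let $t$ denote transposition for this form, and $t_i$ transposition in the $i$-th factor. Then $P^{t_1}=Q/\delta$, $\Omega^{t_1}=-\Omega$ and $N^{t_1}=-N=PNP$. Also $(\Omega^2)^{t_1}=\Omega^2+2\tau\Omega$ by \eqref{Om3}. Substituting in \eqref{R}, we get $\R(u)^{t_1}=P\R(-u-\tau)P$. By Theorem \ref{Rthm},
\begin{equation}\label{cross}
\R(u+\tau)\R(u)^{t_1}\ \text{ is a scalar.}
\end{equation}
Let $V=\V(u_1)\otimes\dots\otimes\V(u_n)$. On $\V\otimes V$, with the first factor numbered $0$, consider
\[
T(u)=\R_{0n}(u-u_n)\cdots\R_{01}(u-u_1).
\]
It is a polynomial in $u$ with leading coefficient $1$.

\begin{lemma}\label{stable}
If $M\subset V$ is a submodule, then $T(u)$ preserves $\V\otimes M$.
\end{lemma}
\begin{proof}
Suppose that the induced map $\bar T(u):\V\otimes M\to\V\otimes V/M$ is nonzero, and let $F_0,F_1$ be its first two coefficients. Let $\Omega_{0V}$ be $\Omega$ acting on $\V\otimes V$. By Proposition \ref{inter},
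\[
\big[\bar T,\ uz^{(0)}+J(z)^{(0)}+1\otimes J(z)\big]+\tfrac12\big(\bar T[z^{(0)},\Omega_{0V}]+[z^{(0)},\Omega_{0V}]\bar T\big)=0 .
\]
The top coefficient shows that $F_0$ commutes with all $z^{(0)}$. So $F_0$ is $1\otimes\phi_1$ on $\g\otimes M$ and $1\otimes\phi_2$ on $v_0\otimes M$. In the next coefficient take $z=x$ and the component from $x\otimes M$ to $v_0\otimes V/M$. Only $[F_0,J(x)^{(0)}]$ contributes, and we get $\phi_1=\phi_2$.

By \eqref{cross}, $T(u+\tau)T(u)^{t_0}$ is a scalar, so its block from $\V\otimes M$ to $\V\otimes V/M$ vanishes. The top coefficient of this block is $F_0+F_0^{t_0}=2\otimes\phi_1$. Hence $F_0=0$, a contradiction.
\end{proof}

We shall also use the following consequence of the formula for $\Delta$: if $M\subset V_1\otimes V_2$ is a submodule, then the smallest subspaces $M_i$ with $M\subset M_1\otimes M_2$ are submodules. For $\tau\ne0$, the proof below follows the idea of \cite{KKKO}, which is to exploit the fact that $\R(0)$ is a multiple of $P$. This fails for $\tau=0$, where a further step is needed.

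\begin{theorem}\label{cyc}
The vector $e^{\otimes n}$ generates $V$ if and only if $\D(u_i-u_j)\ne0$ for all $i<j$. The module $V$ is irreducible if and only if $\D(u_i-u_j)\ne0$ for all $i\ne j$.
\end{theorem}
\begin{proof}
Let $V^{op}$ be the tensor product in the reverse order. Taking orthogonal complements is a bijection between the submodules of $V$ and those of $V^{op}$. A submodule contains $e^{\otimes n}$ if and only if it contains $f^{\otimes n}$. So $e^{\otimes n}$ generates $V^{op}$ if and only if it lies in every nonzero submodule of $V$. Thus the second statement follows from the first.

\smallskip
\emph{Sufficiency.} By this duality, it suffices to prove the following: if $\D(u_j-u_i)\ne0$ for all $i<j$, then every nonzero submodule $M\subset V$ contains $e^{\otimes n}$. We use induction on $n$, the case $n=1$ being clear. Write $V=V'\otimes\V(u_n)$ and $\nu=e^{\otimes(n-1)}$. For $\xi\in V$ and $b\in\V$, let $\xi_b\in V'$ be the contraction of the last factor of $\xi$ with $b$. The vectors $\xi_b$, with $\xi\in M$, span a nonzero submodule of $V'$, which contains $\nu$ by induction. Comparing degrees, we find $\xi\in M$ and a homogeneous $b$ with $\xi_b=\nu$.

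Put $\kappa=0$ if $\tau\ne0$, and $\kappa=1$ if $\tau=0$. The lowest nonzero coefficient of $\R(u)$ is a multiple of $P-\kappa P^{t_1}$. Let
\[
H=\R_{n,n-1}(u_n-u_{n-1})\cdots\R_{n1}(u_n-u_1).
\]
Evaluate $T(u)/(u-u_n)^\kappa$ at $u=u_n$, multiply by $E\in\operatorname{End}\V$ in the factor $0$, and take the supertrace over that factor. By Lemma \ref{stable}, the resulting operator $HE^{(n)}-\kappa(E^t)^{(n)}H^{t_n}$ preserves $M$. Choosing $E=(b|\cdot)\,a$, we obtain
\begin{equation}\label{move}
H(\nu\otimes a)-\kappa\,(H^{t_n}\xi)_a\otimes b\in M\qquad\text{for all }a\in\V .
\end{equation}

Take $a=e$. Then $H(\nu\otimes e)=\prod_{i<n}\D(u_n-u_i)\,e^{\otimes n}\ne0$. If $\kappa=0$ or $b\notin\C e$, the vector \eqref{move} has a nonzero component of top degree, and $e^{\otimes n}\in M$.

Otherwise $\tau=0$ and $b\in\C e$. Take $0\ne a\in\g_{1/2}$. By \eqref{top}, the vector $\xi'$ in \eqref{move} is congruent modulo $V'\otimes e$ to
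\[
\prod_{i<n}(u_n-u_i)^2\pi(u_n-u_i)\ \nu\otimes a .
\]
This is nonzero, because now $\D(u)=u(u+1)\pi(u)$. So $\xi'_{b'}=\nu$ for some $b'\in\g_{-1/2}$, and the previous case applies to $\xi',b'$.

\smallskip
\emph{Necessity.} Let $\D(u_i-u_j)=0$ with $i<j$. For $i<l\le j$, put $r_l=P\R(u_i-u_l)$ if this is nonzero. If it is zero, then $\tau=0$ and $u_i=u_l$, and we put $r_l=Q$, which is a homomorphism by \eqref{QJ}. Composing $r_{i+1},\dots,r_j$ moves the $i$-th factor of $V$ to position $j$. The composite kills $e^{\otimes n}$, since $r_j$ kills $e\otimes e$.

It remains to see that the composite is nonzero. Let $r:\V(u_i)\otimes V_1\to V_1\otimes\V(u_i)$ and $r':\V(u_i)\otimes V_2\to V_2\otimes\V(u_i)$ be nonzero homomorphisms. The second components of the image of $r$ span a nonzero submodule of $\V(u_i)$, hence all of it. So $(1\otimes r')(r\otimes1)\ne0$, and the claim follows by induction.
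\end{proof}

\section{Minimal $W$-algebras}\label{W}
\subsection{The polynomial $p(k)$}
We recall part of \cite[Theorem 5.1]{KW}, in the corrected form reproduced in \cite[Theorem 2.1]{AKMPP}. For $k\ne-h^\vee$, the algebra $W^k(\g,\theta)$ is freely generated by a Virasoro field, fields $J^a$ $(a\in\g^\natural)$ of weight $1$, and fields $G^v$ $(v\in\g_{-1/2})$ of weight $3/2$. They satisfy
\begin{gather*}
[J^a{}_\lambda J^b]=J^{[a,b]}+\lambda\big((k+\tau)(a|b)-\tfrac14\kappa_0(a,b)\big),\qquad [J^a{}_\lambda G^v]=G^{[a,v]},\\
G^v{}_{(1)}G^w=4(k+1)J^{\mu(v,w)}+\sum_\gamma J^{[[v,z^\gamma],[z_\gamma,w]]^\natural}.
\end{gather*}
Here $\kappa_0(a,b)=(Ca|b)$ is the Killing form of $\g_0$, the superscript $\natural$ denotes projection to $\g^\natural$, and $z_\gamma,z^\gamma$ are bases of $\g_{1/2}$ with $(f|[z_\gamma,z^{\gamma'}])=\delta_{\gamma\gamma'}$.

The scalar $G^v{}_{(2)}G^w$ is a skew $\g^\natural$-invariant form in $v,w$. By Lemma \ref{scalar},
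\[
G^v{}_{(2)}G^w=4p(k)\langle v,w\rangle
\]
for some $p(k)$. This is the definition of $p(k)$ in \cite[Lemma 3.1]{AKMPP}.

\begin{proposition}\label{ppi}
We have $p(k)=\pi(k)$.
\end{proposition}
\begin{proof}
By \eqref{br},
\[
\sum_\gamma[v,z^\gamma]^\natural\otimes[z_\gamma,w]^\natural=-2\sum\langle[x_i,v],[x_j,w]\rangle\, x^i\otimes x^j .
\]
Apply the bracket and use $\sum[x_i,x_j]\otimes[x^i,x^j]=-\sum x_l\otimes Cx^l$. The result is
\[
\sum\langle[[x_j,x_i],v],w\rangle[x^i,x^j]=\sum\langle[x_l,v],w\rangle\, Cx^l=C\mu(v,w).
\]
Thus $G^v{}_{(1)}G^w=4J^{(k+1+C/4)\mu(v,w)}$. The commutator formula gives $J^a{}_{(1)}G^v{}_{(1)}G^w=G^{[a,v]}{}_{(2)}G^w$, that is,
\[
\big((k+\tau-\tfrac14C)a\,\big|\,(k+1+\tfrac14C)\mu(v,w)\big)=p(k)\langle[a,v],w\rangle .
\]
By Lemma \ref{factor}, the left side is $\pi(k)\langle[a,v],w\rangle$. As $\g^\natural$ acts faithfully, this proves the claim when $\g^\natural\ne0$.

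If $\g^\natural=0$, then $\g=spo(2|1)$, $\tau=\frac34$ and $p(k)=(k+\frac12)(k+\frac54)$, by \cite[\S2 and Table 4]{AKMPP}. Applying Proposition \ref{cubic} to $\eta$ gives $q(-2\tau)=2\delta\operatorname{sdim}\g=2\delta$. Hence $\delta=-\frac5{16}$, and again $\pi=p$.
\end{proof}

\subsection{Singular vectors of conformal weight two}
Let $\operatorname{Sing}_k$ be the space of vectors of conformal weight $2$ in $V^k(\g)$ killed by all $z_{(n)}$ with $z\in\g$, $n>0$.

\begin{proposition}\label{sing}
As a $\g$-module, $\operatorname{Sing}_k\cong\ker(\omega-k)|_S$. If $(k-1)p(k)\ne0$, this space lies in the line spanned by the Sugawara vector. If $(k-1)p(k)=0$, there is a $Y(\g)$-submodule $F_k\subset\V(0)\otimes\V(k)$ with an exact sequence of $\g$-modules
\[
0\to\operatorname{Sing}_k\to F_k\to\g\oplus\C\to0 .
\]
\end{proposition}
\begin{proof}
A vector of weight $2$ can be written uniquely as $\hat s+a_{(-2)}\mathbf 1$ with $s\in S$ and $a\in\g$, where $\widehat{b\otimes c}=b_{(-1)}c_{(-1)}\mathbf 1$. By \eqref{y}, the mode $z_{(1)}$ sends it to $\iota_z\big(2(k-\omega)s-\dd a\big)\in\g$. This vanishes for all $z$ if and only if $\omega s=ks$ and $a=0$. The modes $z_{(1)}$ generate all positive modes, so the first claim follows. If $\omega s=ks$, then $q(k)s=2\delta Ks$, which gives the second.

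Now let $q(k)=0$, and let $F_k=F'\oplus F''$, where
\[
F'=\{s+\gamma v_{00}\mid(\omega-k)s=-k\delta\gamma\,\eta\},\qquad F''=\{a_++\tfrac k2\dd a\mid a\in\g\}.
\]
By \eqref{table}, $J_{-k}$ sends $s+\gamma v_{00}\in F'$ to $b_++\frac k2\dd b$, where $b=\iota_zs+\delta\gamma z$. It sends $a_++\frac k2\dd a$ to $2(z|a)v_{00}-\frac14\phi\, m_z(a)$, with $\phi$ taken at $u=k$. This vector lies in $F'$ by \eqref{key}. So $F_k$ is a submodule, and $\gamma:F'\to\C$ is surjective with kernel $\ker(\omega-k)|_S$.
\end{proof}

\subsection{The main theorem}
\begin{theorem}\label{main}
Let $\g\ne sl(2)$ be a basic simple Lie superalgebra with minimal root $-\theta$, and let $\D(u)=(u+1)(u+h^\vee/2)\,p(u)$.

(a) Formulas \eqref{action} define a $Y(\g)$-module $\V$ for exactly one value $\delta$ of the constant, and $p(k)=k^2+(h^\vee/2+1)k-2\delta$.

(b) The normalized $R$-matrix of $\V$ is $\R(u)/\D(u)$, with $\R(u)$ given by \eqref{R}. It satisfies the Yang--Baxter equation. Its least common denominator is $\D(u)$ if $h^\vee p(0)\ne0$, and $\D(u)/u$ otherwise.

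(c) The module $\V(u_1)\otimes\dots\otimes\V(u_n)$ is irreducible if and only if $p(0)\ne0$ and $\D(u_i-u_j)\ne0$ for all $i\ne j$.
\end{theorem}
\begin{proof}
Combine Proposition \ref{ppi} with Theorems \ref{module}, \ref{Rthm} and \ref{cyc}. If $p(0)=0$, then $\delta=0$ and $\C v_0$ is a submodule of $\V$, so the tensor product is reducible.
\end{proof}

\begin{rem}
Formula \eqref{key} shows where the coincidence comes from. On $S$, modulo $\eta$ and $v_{00}$,
\[
R(u)\equiv\frac{u-1}{u+1}\cdot\frac{u+\omega}{u-\omega}.
\]
By the proof of Proposition \ref{sing}, the denominator $u-\omega$ is the operator through which the modes $z_{(1)}$ act on $S\subset V^u(\g)$. By Lemma \ref{factor}, its restriction to the vectors $s_a$ is the level $u+\tau-\frac14C$ of the currents of $W^u(\g,\theta)$. For $\g=E_8$, the roots $k=1,-6,-10$ of $q$ give spaces $\operatorname{Sing}_k$ of dimensions $27000$, $3875$ and $0$. In the last case $F_k$ is just $\g\oplus\C$.
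\end{rem}

\end{document}
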